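\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{An Inverse Problem for the Magnetic Schr\"odinger Operator
with Constant Offset Data at One Frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
We consider the magnetic Schr\"odinger equation at one fixed frequency in a slab or a layered half space in $\R^3$. Two boundary points, each acting as a source and a detector, are kept at a fixed nonzero offset and translated together over an arbitrarily small patch. The resulting data depend on only two variables. We prove that they determine the whole Dirichlet-to-Neumann map, the magnetic field and the electric potential. The potentials are bounded and compactly supported, and need not be small. In the half space they may reach down to twice the depth of the deepest interface. For a half space without layers we show that the linearized problem has an infinite dimensional kernel.

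\tableofcontents

\section{Introduction}

This paper asks how few boundary measurements are needed to determine a magnetic Schr\"odinger operator in a half space or a slab. In the known fixed frequency theorems the source and the detector move independently, so the data depend on four variables. We show that in a layered medium the two may be rigidly connected.

Let $\Omega=\R^2\times(0,\ell)$, where $0<\ell\le\infty$. We write $y=(y',y_3)$ for points of $\Omega$ and identify the plane $y_3=0$ with $\R^2$. The known background is a real bounded function $V$ of the depth $z=y_3$. The frequency $k\in[0,\infty)\cup i(0,\infty)$ is fixed, and $k^2$ is assumed not to be an eigenvalue of the Dirichlet operator $L_V=-\p_z^2+V$ on $(0,\ell)$. We consider two cases, each with a maximal depth $d$.
\begin{itemize}
\item[(S)] \emph{The slab.} Here $\ell<\infty$, and $V$ is arbitrary, for instance $V=0$. We set $d=\ell$.
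\item[(H)] \emph{The layered half space.} Here $\ell=\infty$ and $k\neq0$. The function $V$ has bounded variation, vanishes for $z>a$, and $V(a-)\ne0$. We set $d=2a$.
\end{itemize}
Case (H) includes every nonzero step function $V$ with bounded support. The operator is
\[
L_{A,q}=\sum_{j=1}^3(-i\p_j+A_j)^2+V(y_3)+q,
\]
where
\begin{equation}\label{assum}
A\in L^\infty(\Omega,\C^3),\ q\in L^\infty(\Omega,\C)
\text{ have compact support in }\R^2\times(0,d).
\end{equation}

Given $f\in C_0^\infty(\R^2)$, the direct problem is
\begin{equation}\label{bvp}
(L_{A,q}-k^2)u=0\ \text{ in }\Omega,\qquad u|_{y_3=0}=f,
\end{equation}
with $u|_{y_3=\ell}=0$ in case (S). Write $L_{A,q}-k^2=L_0+Q$, where $L_0=-\Delta+V-k^2$. Let $R_0$ be the outgoing Dirichlet resolvent of $L_0$, and let $u_f$ be the outgoing solution of \eqref{bvp} for $Q=0$. Both are defined by limiting absorption in Subsection \ref{sec:green}. A solution of \eqref{bvp} is \emph{outgoing} if $u=u_f-R_0Qu$.

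A waveguide can have trapped modes, which must be excluded. We call $(A,q)$ \emph{admissible} if \eqref{assum} holds and $u+R_0Qu=0$ has no nonzero solution in $H^1_{loc}(\Omega)$.

\begin{prop}\label{direct}
If $(A,q)$ is admissible, then \eqref{bvp} has a unique outgoing solution $u$. Define the Dirichlet-to-Neumann map by $\Lambda_{A,q}f=-\p_3u|_{y_3=0}$. Then $\Lambda_{A,q}-\Lambda_{0,0}$ has a real analytic integral kernel $K_{A,q}$ on $\R^2\times\R^2$.
\end{prop}

The number $K_{A,q}(x,\tilde x)$ is the scattered signal at $x$ from a point source at $\tilde x$. It does not change when $A$ is replaced by $A+\nabla\chi$ with $\chi\in C_0^\infty(\R^2\times(0,d))$. The quantities to be recovered are therefore $\nabla\times A$ and $q$. Our main result is the following.

\begin{thm}\label{main}
Assume (S) or (H), and let $(A_1,q_1)$ and $(A_2,q_2)$ be admissible. Fix $h\in\R^2\setminus\{0\}$ and a nonempty open set $\Gamma\subset\R^2$. Suppose that
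\begin{equation}\label{data}
\begin{aligned}
K_{A_1,q_1}(x,x+h)&=K_{A_2,q_2}(x,x+h),\\
K_{A_1,q_1}(x+h,x)&=K_{A_2,q_2}(x+h,x)
\end{aligned}
\end{equation}
for all $x\in\Gamma$. Then $\Lambda_{A_1,q_1}=\Lambda_{A_2,q_2}$, and
\[
\nabla\times A_1=\nabla\times A_2,\qquad q_1=q_2\quad\text{in }\Omega .
\]
\end{thm}

Transposition gives $K_{-A,q}(x,\tilde x)=K_{A,q}(\tilde x,x)$. Hence the theorem is false for $h=0$. For $A_1=A_2=0$ the two lines of \eqref{data} coincide, and a single function of two variables determines a bounded function of three variables. Analyticity of the kernel does not explain this, because the data are given on proper analytic subsets of $\R^4$.

Theorem \ref{main} follows from a linear statement which does not involve the form of the perturbation. Let $P_x$ be the outgoing Poisson kernel of $L_0$ with pole at $x\in\R^2$. Let $D$ be a bounded convex domain with smooth boundary and $\ov D\subset\R^2\times(0,d)$, and set
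\[
W(D)=\{u\in H^1(D)\;|\;L_0u=0\}.
\]

\begin{thm}\label{bilinear}
Assume (S) or (H), and let $h$ and $\Gamma$ be as above. If a bounded bilinear form $B$ on $W(D)$ satisfies
\[
B(P_{x+h},P_x)=B(P_x,P_{x+h})=0,\qquad x\in\Gamma,
\]
then $B=0$.
\end{thm}

As a consequence, constant offset data determine the Cauchy data on $\p D$ also when the principal part of the operator is perturbed, see Remark \ref{general}. The next result shows that Theorem \ref{bilinear} needs the layers.

\begin{prop}\label{homog}
Let $\ell=\infty$ and $V=0$, and fix finitely many pairs $(k,h)$. In any ball in $\Omega$ there is an infinite dimensional space of real test functions $q$ such that, for each of these pairs,
\[
\int_\Omega q\,P_xP_{x+h}\,dy=0\quad\text{for all }x\in\R^2 .
\]
\end{prop}

Uniqueness from full boundary data goes back to Sylvester and Uhlmann \cite{SU}. Magnetic potentials were treated by Sun \cite{Sun}, by Nakamura, Sun and Uhlmann \cite{NSU}, and in the class $L^\infty$ by Krupchyk and Uhlmann \cite{KU}. We use the last result in the final step of our proof. The problem with data on an arbitrary boundary patch was recently solved for smooth metrics in \cite{OAI}. C\^arstea, Feizmohammadi, Krupchyk and Uhlmann \cite{CFKU} extended this to magnetic Schr\"odinger operators, see also \cite{FK}.

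In the half space, uniqueness was proved by Lassas, Cheney and Uhlmann \cite{LCU} for $A=0$, and by Pohjola \cite{Po} for Lipschitz $A$ with sources and detectors on two small open sets. The latter work was our starting point. The slab was studied by Li and Uhlmann \cite{LU} and by Krupchyk, Lassas and Uhlmann \cite{KLU}. All of these results use the kernel of the Dirichlet-to-Neumann map on an open set of pairs of points.

Less is known when the detector follows the source. Beylkin \cite{Be} recovers singularities in the linearized problem, and Markel and Schotland \cite{MS} invert a linearized problem of optical tomography. Rakesh and Uhlmann \cite{RU} prove uniqueness from point source backscattering when the difference of the potentials is angularly controlled. These works use time or frequency as a third variable. At one frequency, Hanke, Hyv\"onen and Reusswig \cite{HHR} determine a simply connected insulating cavity in a disc from backscatter data, and Liu \cite{Liu} studies the recovery of a cavity from backscatter data on an open set inside it. We know of no earlier uniqueness theorem for general coefficients from constant offset data at one frequency.

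Constant offset is a standard arrangement in seismic profiling, ground penetrating radar and optical imaging. Theorem \ref{main} applies to the acoustic equation $\Delta u+\omega^2c^{-2}u=0$, with
\[
k=\omega/c_\infty,\qquad V=\omega^2(c_\infty^{-2}-c_0^{-2}),\qquad q=\omega^2(c_0^{-2}-c^{-2}).
\]
Here $c_0(z)$ is the layered background speed and $c_\infty$ is its value at large depth. For imaginary $k$ it applies to the diffusion equation $-\Delta u+\mu u=0$ with layered background absorption. If $\mu$ and its background are bounded below by a positive constant, the spectral assumptions hold by coercivity.

The results have the following limits. The background is known, and unlike in \cite{Po} the supports may not touch the boundary. The proof uses analytic continuation and gives no stability estimate. We do not know whether the depth bound $2a$ is necessary in Theorem \ref{main}, or whether $h=0$ suffices when $A=0$. Proposition \ref{homog} concerns only the linearized problem.

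The paper has two main parts. Section \ref{sec:direct} treats the direct problem and expands the Poisson kernel in modes. Section \ref{sec:inverse} treats the inverse problem. In Subsections \ref{sec:identity} and \ref{sec:separate} we continue the data to complex distances and isolate each pair of modes. This determines $B$ on such a pair up to a reflection of the horizontal wave vectors. In Subsection \ref{sec:offset} we use the poles of that reflection to show that a nonzero offset removes the ambiguity. The proofs of the two theorems are finished in Subsections \ref{sec:complete} and \ref{sec:recover}, and Proposition \ref{homog} is proved in Subsection \ref{sec:homog}. The appendix contains the auxiliary results.

\section{The direct problem}\label{sec:direct}

Throughout the paper we fix a cylinder
\[
Z=\{|y'|<R\}\times(b_0,b),\qquad 0<b_0<b<d,
\]
which contains $\ov D$ and its translates by $(\pm h/2,0)$. Let $W_\infty(Z)$ be the Banach space of bounded continuous solutions of $L_0u=0$ in $Z$, with the supremum norm. By the Caccioppoli inequality, restriction to $D$ is bounded from $W_\infty(Z)$ to $W(D)$, also after a translation by $(\pm h/2,0)$.

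\subsection{The outgoing Green function}\label{sec:green}

This subsection recalls standard facts on stratified media, see \cite{Br,Wi}. For $\xi\in\C$ let $\varphi_\xi$ solve
\begin{equation}\label{ode}
-\varphi''+V\varphi=\kappa^2\varphi,\qquad \kappa^2=k^2-\xi^2,
\end{equation}
with $\varphi(0)=0$ and $\varphi'(0)=1$. It is an even entire function of $\xi$. The Volterra equation for $\varphi_\xi$ gives, for $0\le z\le d$,
\begin{equation}\label{phi}
|\varphi_\xi(z)|\le Ce^{|\Im\kappa|z},\qquad
\varphi_\xi(z)=\frac{\sin\kappa z}{\kappa}+O\Big(\frac{e^{|\Im\kappa|z}}{|\kappa|^2}\Big).
\end{equation}
The functions
\[
e_\zeta(y)=e^{i\zeta\cdot y'}\varphi_\xi(y_3),\qquad \zeta\in\C^2,\quad \xi^2=\zeta\cdot\zeta,
\]
solve $L_0u=0$ and are entire in $\zeta$. We have
\begin{equation}\label{bessel}
\varphi_\xi(y_3)J_0(\xi|x-y'|)=\frac1{2\pi}\int_{S^1}e^{-i\xi\theta\cdot x}e_{\xi\theta}(y)\,d\theta .
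\end{equation}

If $k^2-\xi^2$ is not in the spectrum of $L_V$, let $\psi_\xi$ be the solution of \eqref{ode} with $\psi_\xi(0)=1$ which vanishes at $\ell$ in case (S) and is square integrable in case (H). As $\xi\to+\infty$ we have $\psi_\xi(z)=O(e^{-\xi z})$, locally uniformly in $z$. By our assumptions on $k$, the function $\psi_\xi$ has a limit as $\xi\to0$ in the open fourth quadrant.

The Fourier transform in $y'$ turns $(L_0-i\epsilon)^{-1}$ into the multiplier $(L_V+|\zeta|^2-k^2-i\epsilon)^{-1}$. For large $N$, the part $|\zeta|\ge N$ converges as $\epsilon\to0+$ to a bounded operator $H^{-1}(\Omega)\to H^1_0(\Omega)$. In the remaining part we use polar coordinates and move the radial path into the fourth quadrant, after which we may set $\epsilon=0$. The limit is a continuous operator
\[
R_0:H^{-1}_{comp}(\Omega)\to H^1_{loc}(\Omega),\qquad L_0R_0=I .
\]
Its kernel $G$ is symmetric, and for $y_3<\tilde y_3$ it is given by
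\begin{equation}\label{green}
G(\tilde y,y)=\frac1{2\pi}\int_{\mathcal C}\psi_\xi(\tilde y_3)\varphi_\xi(y_3)J_0(\xi|\tilde y'-y'|)\,\xi\,d\xi .
\end{equation}
Here $\mathcal C$ runs from $0$ to $N$ in the fourth quadrant and then along the real axis to $+\infty$.

The Poisson kernel is $P_x(y)=\p_{\tilde y_3}G(\tilde y,y)|_{\tilde y=(x,0)}$. Thus
\begin{equation}\label{poisson}
P_x(y)=p(|x-y'|,y_3),\qquad p(\rho,z)=\frac1{2\pi}\int_{\mathcal C}\psi_\xi(z)J_0(\xi\rho)\,\xi\,d\xi,
\end{equation}
and $u_f=\int f(x)P_x\,dx$. Since $\psi_\xi(z)=O(e^{-b_0\xi})$ for $b_0\le z\le b$, the map $x\mapsto P_x\in W_\infty(Z)$ extends holomorphically to $|\Im x|<b_0$. In particular it is real analytic.

We can instead diagonalize $L_V$ and use the outgoing Green function of the plane. This gives, for $\rho>0$,
\begin{equation}\label{spectral}
p(\rho,z)=\frac i4\int\varphi_\xi(z)H_0^{(1)}(\xi\rho)\,d\nu(\lambda),\qquad
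\xi=\sqrt{k^2-\lambda}\in[0,\infty)\cup i(0,\infty),
\end{equation}
where $\nu$ is the spectral measure of $L_V$. Its mass at an eigenvalue is $\|\varphi_\xi\|_{L^2}^{-2}$.

\subsection{The Dirichlet-to-Neumann map}

\begin{proof}[Proof of Proposition \ref{direct}]
Choose $D$ containing the supports of $A$ and $q$. The operator
\[
Qu=-iA\cdot\nabla u-i\nabla\cdot(Au)+(A\cdot A+q)u
\]
is compact from $H^1(D)$ to $H^{-1}(\R^3)$ by Rellich's theorem. Admissibility and the Fredholm alternative show that $I+R_0Q$ is invertible on $H^1(D)$. Set
\begin{equation}\label{T}
T=Q(I+R_0Q)^{-1}.
\end{equation}
The unique outgoing solution is $u=u_f-R_0Tu_f$. Differentiating at $y_3=0$ we get
\begin{equation}\label{kernel}
K_{A,q}(x,\tilde x)=\langle TP_{\tilde x},P_x\rangle,
\end{equation}
where the pairing is bilinear. This function is real analytic.
\end{proof}

\subsection{The modes of the Poisson kernel}

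The splitting of $p$ into guided modes, leaky modes and a lateral wave is classical \cite{Br}. We need a version in which every term is controlled in a sector of opening larger than $\pi$.

\begin{defn}
A \emph{wide sector} is a set $\{|\rho|>\rho_0,\ \vartheta_-<\arg\rho<\vartheta_+\}$ with $-\pi<\vartheta_-<0<\vartheta_+<\pi$ and $\vartheta_+-\vartheta_->\pi$.

A \emph{wave with wave number $\xi$} is a function $w(\rho,z)$, holomorphic in $\rho$ in a wide sector with values in $C[0,b]$, such that $e^{-i\xi\rho}w$ is polynomially bounded there and $w(|y'|,y_3)$ solves $L_0u=0$ for large $|y'|$.

We write $w\sim\sum_{\xi\in Y}w_\xi$ if the following hold. The set $Y\subset\{\Im\xi\ge0\}$ has finitely many points in each half plane $\Im\xi<M$. The $w_\xi$ are waves with wave numbers $\xi$ in a common wide sector. For arbitrarily large $M$,
\[
w-\sum_{\Im\xi<M}w_\xi=O(e^{-M\rho})\quad\text{in }C[0,b],\text{ as }\rho\to+\infty .
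\]
\end{defn}

If $\xi\ne0$ and $0\le\arg\xi<\pi$, then $\varphi_\xi(z)H_0^{(1)}(\xi\rho)$ is a wave with wave number $\xi$ in every wide sector, by \eqref{hankel}. By Cauchy's estimates the same is true of its derivatives in $\xi$.

In case (H) the modes come from the zeros of the Jost function
\[
F(\kappa)=1+\int_0^ae^{i\kappa z}V(z)\varphi_\xi(z)\,dz .
\]
We recall that $F$ is entire, $F(-\ov\kappa)=\ov{F(\kappa)}$, and $F=1+O(1/|\kappa|)$ for $\Im\kappa\ge0$. Its only possible real zero is a simple zero at $0$. The measure $\nu$ consists of finitely many masses at negative eigenvalues and of the part
\begin{equation}\label{measure}
\frac2\pi\,\frac{\kappa^2\,d\kappa}{F(\kappa)F(-\kappa)},\qquad \lambda=\kappa^2,\quad \kappa>0,
\end{equation}
see \cite[Chapter I]{CS}. The next lemma is a form of the known asymptotics of one dimensional resonances, compare \cite{Zw}.

\begin{lem}\label{zeros}
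Assume (H). For $\Im\kappa\le0$ and $|\kappa|\ge1$,
\begin{equation}\label{jost}
F(\kappa)=1+O(|\kappa|^{-1})-\frac{e^{2ia\kappa}}{4\kappa^2}\big(V(a-)+\delta(\kappa)\big),
\end{equation}
where $\delta$ is bounded and tends to zero as $\Im\kappa\to-\infty$, uniformly in $\Re\kappa$. All large zeros of $F$ are simple and satisfy
\[
a\Im\kappa=-\log|\kappa|+O(1).
\]
They include a sequence of distinct points $\kappa_j=\pi j/a+O(\log j)$, $j\ge j_0$.
\end{lem}

\begin{proof}
By \eqref{phi},
\[
F(\kappa)=1+\frac1{2i\kappa}\int_0^aV(z)(e^{2i\kappa z}-1)\,dz
+O\Big(|\kappa|^{-2}\int_0^ae^{2|\Im\kappa|z}dz\Big).
\]
An integration by parts gives \eqref{jost}, with
\[
|\delta(\kappa)|\le|V(0+)|e^{-2a|\Im\kappa|}
+\int_{(0,a)}e^{-2(a-z)|\Im\kappa|}\big(|dV|+C\,dz\big).
\]
The claim on $\delta$ follows by dominated convergence.

Put $E(\kappa)=V(a-)e^{2ia\kappa}/(4\kappa^2)$. Suppose that $|\kappa_n|\to\infty$ and $E(\kappa_n)\to1$. Then $a\Im\kappa_n=-\log|\kappa_n|+O(1)$, and $F(\kappa_n+s)\to1-e^{2ias}$ locally uniformly in $s$. By Hurwitz's theorem, for large $n$ there is exactly one zero of $F$ in the disc $|\kappa-\kappa_n|<\pi/(2a)$. It is simple and equals $\kappa_n+o(1)$.

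If the $\kappa_n$ are themselves zeros of $F$ tending to infinity, then \eqref{jost} forces first $\Im\kappa_n\to-\infty$ and then $E(\kappa_n)\to1$. This proves the statement on large zeros. The last statement follows by applying the previous paragraph to the points
\[
\frac{\pi j}a+\frac1{2ia}\log\frac{4\pi^2j^2}{a^2V(a-)} . \qedhere
\]
\end{proof}

\begin{prop}\label{modes}
There are a function $\tilde p\sim\sum_{\xi\in Y}w_\xi$ and a subset $X\subset Y\cap\{\Im\xi>0\}$ with the following properties.
\begin{enumerate}[(i)]
\item If $\eta,\eta'\in Y$ and $\eta+\eta'\in X+X$, then $\eta\ne0$, $0\le\arg\eta\le3\pi/4$, and
\[
w_\eta=c_\eta\varphi_\eta(z)H_0^{(1)}(\eta\rho),\qquad c_\eta\ne0 .
\]
\item The set $\{\kappa\;|\;\kappa^2=k^2-\xi^2,\ \xi\in X\}$ contains a sequence of distinct points $\pi j/\ell+O(1)$ in case (S). It contains two disjoint sequences of distinct points $\pi j/a+O(\log j)$ in case (H).
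\item In case (S), $\tilde p=p$. In case (H), $\tilde p$ is a wave with wave number $k$, and
\[
p\sim\tilde p+\sum_{\xi\in Y_0}v_\xi,\qquad k\notin Y_0,\quad 2k\notin Y_0+Y_0 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
In case (S), formula \eqref{spectral} is a sum over the simple eigenvalues $\lambda_j=(\pi j/\ell)^2+O(1)$, with polynomially bounded coefficients. We let $Y$ consist of the numbers $\sqrt{k^2-\lambda_j}\neq0$, and $X$ of those which are not real. All claims follow. From now on we assume (H).

\emph{Step 1: the poles.} In the half plane $\Pi=\{\Im\xi>\Im k\}$ the principal root $\kappa=\sqrt{k^2-\xi^2}$ is holomorphic, and $\Re\kappa>0$. Set
\[
m(\xi)=\frac{\kappa\,\xi}{F(\kappa)F(-\kappa)} .
\]
By \eqref{spectral} and \eqref{measure}, $p$ is the sum of finitely many eigenvalue terms and of
\begin{equation}\label{contour}
\frac1{2\pi i}\int_\gamma m(\xi)\varphi_\xi(z)H_0^{(1)}(\xi\rho)\,d\xi .
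\end{equation}
The path $\gamma$ runs from $k$ to $i\infty$ along the coordinate axes, through $0$ if $k>0$. We have $m=O(|\xi-k|^{-1/2})$ near $k$. On the rest of $\gamma$ the function $m$ is continuous and polynomially bounded.

The function $m$ has finitely many poles in each bounded part of $\Pi$. For large $\xi\in\Pi$ we have $\xi=i\kappa+O(1/|\kappa|)$. By Lemma \ref{zeros}, the large poles are therefore simple and satisfy
\begin{equation}\label{logcurve}
a|\Re\xi|=\log\Im\xi+O(1).
\end{equation}
In particular their arguments tend to $\pi/2$. For large $j$, both $\kappa=\kappa_j$ and $\kappa=\ov{\kappa_j}$ give poles.

\emph{Step 2: the lateral waves.} Let $\beta\in(0,\pi)\setminus\{\pi/2\}$ be such that the ray $k+e^{i\beta}(0,\infty)$ contains no pole. By Step 1 the same is true for all nearby angles. Let $p_\beta$ be the integral \eqref{contour} taken along this ray. For large $\xi$ on the ray we have $|\Im\kappa|\ge c|\xi|$, and \eqref{phi} and \eqref{jost} give
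\[
|m(\xi)\varphi_\xi(z)|\le C|\xi|^4e^{-(2a-b)|\Im\kappa|},\qquad 0\le z\le b,
\]
locally uniformly in $\beta$.

If $-\beta<\arg\rho<\pi-\beta$, then $\Im(\xi\rho)\ge\Im(k\rho)$ on the ray. By \eqref{hankel}, the function $e^{-ik\rho}p_\beta$ is holomorphic and bounded for such $\rho$ with $|\rho|>1$. By Cauchy's theorem a small change of $\beta$ does not change $p_\beta$ for real $\rho$. Hence $p_\beta$ extends to a wide sector and is a wave with wave number $k$.

Choose such angles $\beta$ near $\pi/4$ and $\beta'$ near $3\pi/4$, and put $\tilde p=p_\beta$.

\emph{Step 3: the expansions.} Let $\rho\ge1$, and let $M$ be large with no pole on the line $\Im\xi=M$. The parts of $\gamma$ and of the two rays above this line contribute $O(e^{-M\rho})$, and so does any bounded segment of the line. The residue theorem therefore gives
\[
p\sim p_\beta+\sum_{\xi\in Y_0}v_\xi,\qquad
p_\beta\sim p_{\beta'}+\sum_{\xi\in Y_1}w_\xi .
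\]
The set $Y_0$ consists of the poles between $\gamma$ and the ray of angle $\beta$, and of the numbers $\sqrt{k^2-\lambda}$ for the eigenvalues $\lambda<0$. The set $Y_1$ consists of the poles between the two rays, so it contains all large poles. Each residue is a linear combination of $\xi$-derivatives of $\varphi_\xi H_0^{(1)}(\xi\rho)$, and hence a wave. At a simple pole it is a nonzero multiple of $\varphi_\xi H_0^{(1)}(\xi\rho)$. We set $Y=Y_1\cup\{k\}$ and $w_k=p_{\beta'}$.

If $k>0$, then $Y_0-k$ lies in $\{\Im\xi>0\}\cup(0,\infty)$. If $k$ is imaginary, then $Y_0-k$ lies in $\{\Re\xi>0\}\cup(-i)(0,\infty)$. Each of these sets is closed under addition and omits $0$. This proves (iii).

\emph{Step 4: the choice of $X$.} Let $Y'$ consist of the poles that are so large that they are simple, lie in $Y_1$, satisfy \eqref{logcurve} and have argument at most $3\pi/4$. Then $Y\setminus Y'$ is finite. Suppose that
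\[
\xi+\xi'=\eta+\eta',\qquad \xi,\xi'\in Y',\quad \eta\in Y\setminus Y',\quad \eta'\in Y,
\]
and that $s=\Im\xi\ge s'=\Im\xi'$. Then $\eta'=\xi+\xi'+O(1)$. If $s'$ is large, then $\eta'\in Y'$, and \eqref{logcurve} for $\eta'$ gives
\[
a|\Re(\xi+\xi')|=\log(s+s')+O(1)=\log s+O(1).
\]
On the other hand, \eqref{logcurve} for $\xi$ and $\xi'$ gives
\[
a|\Re(\xi+\xi')|=\log s\pm\log s'+O(1).
\]
Hence $s'$ is bounded by a constant $s_0$. The set $X=\{\xi\in Y'\;|\;\Im\xi>s_0\}$ satisfies (i). It satisfies (ii) with the sequences $\kappa_j$ and $\ov{\kappa_j}$.
\end{proof}

\section{The inverse problem: Proof of Theorem \ref{main}}\label{sec:inverse}

In Subsections \ref{sec:identity}--\ref{sec:complete}, $B$ is a form satisfying the assumptions of Theorem \ref{bilinear}. By analyticity these assumptions hold for all $x\in\R^2$. They also hold for the symmetric and antisymmetric parts of $B$. We may therefore assume that
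\[
B(v,u)=\varepsilon B(u,v),\qquad \varepsilon=\pm1 .
\]
After a rotation we may also assume that $h=(|h|,0)$.

\subsection{An identity for the Poisson kernel}\label{sec:identity}

Let $\tau u(y)=u(y'-h/2,y_3)$, so that $\tau^{\pm1}P_x=P_{x\pm h/2}$. Define a bounded symmetric bilinear form on $W_\infty(Z)$ by
\[
S(u,v)=B(\tau u,\tau^{-1}v)+B(\tau v,\tau^{-1}u).
\]
Our assumption gives
\begin{equation}\label{diag}
S(P_x,P_x)=0,\qquad x\in\R^2 .
\end{equation}
Since $\tau e_\zeta=e^{-ih\cdot\zeta/2}e_\zeta$, we also have
\begin{equation}\label{factor}
S(e_\zeta,e_{\zeta'})=(e^{-i\sigma}+\varepsilon e^{i\sigma})B(e_\zeta,e_{\zeta'}),
\qquad \sigma=\tfrac12h\cdot(\zeta-\zeta').
\end{equation}

\subsection{Separating the modes}\label{sec:separate}

\begin{prop}\label{pairs}
For all $\xi,\xi'\in X$ and $x\in\R^2$,
\begin{equation}\label{JJ}
\int_{S^1}\int_{S^1}S(e_{\xi\theta},e_{\xi'\theta'})\,
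e^{-i(\xi\theta+\xi'\theta')\cdot x}\,d\theta\,d\theta'=0 .
\end{equation}
\end{prop}

\begin{proof}
Fix $\theta_0\in S^1$ and put $x=r\theta_0$. For $y\in Z$ the distance $|x-y'|$ extends holomorphically to large complex $r$ as
\[
\rho(r,y')=r\big(1-2\theta_0\cdot y'/r+|y'|^2/r^2\big)^{1/2}=r+O(1).
\]
Write $w[r](y)=w(\rho(r,y'),y_3)$. If $w$ is a wave with wave number $\xi$, then $e^{-i\xi r}w[r]$ is holomorphic and polynomially bounded in a slightly smaller wide sector. It takes values in the closed subspace $W_\infty(Z)$ for large real $r$, and hence for all $r$ in the sector.

Suppose now that $w\sim\sum w_\eta$ and that $S(w[r],w[r])=0$ for large real $r$. We insert the expansion, truncated at height $M$. All waves in it are polynomially bounded on the real axis, so the error is $O(e^{-(M-1)r})$. Since $M$ can be arbitrarily large, Lemma \ref{separation} gives
\begin{equation}\label{class}
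\sum_{\eta+\eta'=\omega}S(w_\eta[r],w_{\eta'}[r])=0\quad\text{for every }\omega\in\C .
\end{equation}
The sum is finite and runs over ordered pairs.

In case (H) we first apply this to the expansion of $p$ in Proposition \ref{modes} (iii), using \eqref{diag}. The only pair with sum $2k$ is $(k,k)$. Hence
\[
S(\tilde p[r],\tilde p[r])=0 .
\]
In case (S) this identity is \eqref{diag} itself. In both cases we may thus apply \eqref{class} to $\tilde p$, and we do so with $\omega=\xi+\xi'$.

For the $\eta$ that occur, put
\[
U^0_\eta=\varphi_\eta(y_3)J_0(\eta\rho),\qquad
U^j_\eta=\varphi_\eta(y_3)H_0^{(j)}(\eta\rho),\quad j=1,2,
\]
where $\rho=\rho(r,y')$. These functions are holomorphic in $r$, with values in $W_\infty(Z)$, on the Riemann surface of the logarithm over $|r|>r_0$. Define
\[
N_{jl}(r)=\sum_{\eta+\eta'=\omega}c_\eta c_{\eta'}S(U^j_\eta,U^l_{\eta'}).
\]
Then $N_{jl}=N_{lj}$. By \eqref{class} and Proposition \ref{modes} (i), $N_{11}$ vanishes on the whole surface. Let $r$ wind $n$ times around the origin. By \eqref{monodromy},
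\[
N_{11}-8nN_{10}+16n^2N_{00}=0,\qquad n\in\Z .
\]
Hence $N_{10}=0$. Since $U^1_\eta+U^2_\eta=2U^0_\eta$, we get $N_{12}=0$.

The arguments of $\eta$ and $\eta'$ lie in $[0,3\pi/4]$. By \eqref{hankel}, the function $e^{-i(\eta-\eta')r}S(U^1_\eta,U^2_{\eta'})$ is therefore bounded for large $r$ in the wide sector $-9\pi/10<\arg r<\pi/5$. Different ordered pairs with the same sum have different differences. Lemma \ref{separation} now shows that each term of $N_{12}$ vanishes. In particular $S(U^1_\xi,U^2_{\xi'})=0$.

Winding $n$ times once more, we obtain
\[
S(U^1_\xi-4nU^0_\xi,\;U^2_{\xi'}+4nU^0_{\xi'})=0,\qquad n\in\Z,
\]
and so $S(U^0_\xi,U^0_{\xi'})=0$. By \eqref{bessel} this is \eqref{JJ} for $x=r\theta_0$ with $r$ large. The left side of \eqref{JJ} is entire in $r$, and $\theta_0$ was arbitrary.
\end{proof}

\subsection{The role of the offset}\label{sec:offset}

Two vectors of given lengths in the plane are determined by their sum only up to a reflection. For this reason \eqref{JJ} says only that the integrand is odd under that reflection. The factor in \eqref{factor} supplies the missing information.

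\begin{prop}\label{offset}
Let $\xi,\xi'\in X$ with $\xi\ne\xi'$. Then $B(e_\zeta,e_{\zeta'})=0$ for all $\zeta,\zeta'\in\C^2$ with $\zeta\cdot\zeta=\xi^2$ and $\zeta'\cdot\zeta'=\xi'^2$.
\end{prop}

\begin{proof}
For $s\in\C^*=\C\setminus\{0\}$ let $\theta(s)=\big(\frac{s+s^{-1}}2,\frac{s-s^{-1}}{2i}\big)$. The pairs in question are
\[
\zeta=\xi\theta(s),\qquad \zeta'=\xi'\theta(st),\qquad s,t\in\C^* .
\]
The function $g(s,t)=S(e_\zeta,e_{\zeta'})$ is holomorphic on $\C^*\times\C^*$. We expand it as
\[
g(s,t)=\sum_{n\in\Z}g_n(t)s^{-n}.
\]
With $\alpha(t)=\xi+\xi't$ we have
\[
(\zeta+\zeta')\cdot(1,i)=s\,\alpha(t),\qquad
(\zeta+\zeta')\cdot(1,-i)=s^{-1}\alpha(1/t).
\]
Differentiating \eqref{JJ} at $x=0$ shows that the product of $g$ with any monomial in these two quantities has mean zero on the torus $|s|=|t|=1$. Thus, for $n\ge0$, each of the functions
\begin{equation}\label{odd}
g_n(t)\alpha(t)^n,\qquad g_{-n}(t)\alpha(1/t)^n
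\end{equation}
has mean zero on $|t|=1$ after multiplication by any nonnegative integer power of
\[
\alpha(t)\alpha(1/t)=\xi^2+\xi'^2+\xi\xi'(t+1/t).
\]
These powers span the same space as the functions $t^j+t^{-j}$, $j\ge0$. Hence the functions \eqref{odd} change sign under $t\mapsto1/t$. Where $\alpha(t)\alpha(1/t)\ne0$, this means that
\[
g_n(1/t)\Big(\frac{\alpha(1/t)}{\alpha(t)}\Big)^n=-g_n(t),\qquad n\in\Z .
\]
Summing over $n$ we obtain
\begin{equation}\label{reflection}
g(s,t)=-g(\tilde s,1/t),\qquad \tilde s=s\,\frac{\alpha(t)}{\alpha(1/t)} .
\end{equation}

Fix $s$. At the point $(\tilde s,1/t)$, the phase $\sigma$ in \eqref{factor} equals
\[
\tilde\sigma(t)=\frac{|h|}4\Big(\tilde s\,(\xi-\xi'/t)+\tilde s^{-1}(\xi-\xi't)\Big).
\]
Let $t_0=-\xi'/\xi\in\C^*$. As $\xi$ and $\xi'$ are distinct points of the upper half plane, we have
\[
\alpha(1/t_0)=0,\qquad \alpha(t_0)=\frac{\xi^2-\xi'^2}\xi\ne0,\qquad \xi-\xi'/t_0=2\xi\ne0 .
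\]
Since $h\neq0$, the function $\tilde\sigma$ has a pole at $t_0$. In any punctured neighbourhood of $t_0$ it therefore takes all sufficiently large values. The function $e^{-i\sigma}+\varepsilon e^{i\sigma}$ has arbitrarily large zeros. By \eqref{factor} and \eqref{reflection}, the zeros of $g(s,\cdot)$ accumulate at $t_0$.

But $g(s,\cdot)$ is holomorphic at $t_0$, so $g=0$. The first factor on the right of \eqref{factor} does not vanish identically in $(s,t)$. Hence the second factor does.
\end{proof}

\subsection{Completeness of the modes}\label{sec:complete}

We pass from the modes to all solutions by counting zeros of an entire function. This device is familiar from fixed energy scattering for radial potentials, see for instance \cite{Ra}. It is followed by a Runge type argument, as in \cite{KLU,Po}.

\begin{lem}\label{runge}
Let $\Phi$ be a bounded linear functional on $W(D)$. Suppose that for all but finitely many $\xi\in X$ we have $\Phi(e_\zeta)=0$ whenever $\zeta\cdot\zeta=\xi^2$. Then $\Phi=0$.
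\end{lem}

\begin{proof}
Fix $\theta\in S^1$ and let $f(\xi)=\Phi(e_{\xi\theta})$. By \eqref{phi},
\[
|f(\xi)|\le C\exp(R|\Im\xi|+b|\Im\kappa|).
\]
The functions $f(\xi)+f(-\xi)$ and $\xi(f(\xi)-f(-\xi))$ are even and entire in $\xi$. They are thus entire functions of $\kappa$, of exponential type. If $\kappa$ is large and imaginary, then $\xi$ is real. So both functions are $O(e^{b'|\kappa|})$ on the imaginary axis, where we fix $b<b'<d$.

Both functions vanish at all but finitely many of the points in Proposition \ref{modes} (ii). In either case these points contribute $(d/\pi)\log r+O(1)$ to the left side of Carleman's inequality \eqref{carleman}. Since $d>b'$, both functions vanish identically. Thus $\Phi(e_\zeta)=0$ for all real $\zeta$, and by analyticity for all $\zeta\in\C^2$.

Extend $\Phi$ to $H^1(D)$ by the Hahn--Banach theorem, and regard it as an element of $H^{-1}(\R^3)$ supported in $\ov D$. Let $w=R_0\Phi$. For $\tilde y_3>b$ the integral \eqref{green} converges in $W_\infty(Z)$, and \eqref{bessel} gives
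\[
w(\tilde y)=\Phi(G(\tilde y,\cdot))=0 .
\]
We have $L_0w=0$ in the connected set $\Omega\setminus\ov D$, so $w=0$ there by unique continuation. Hence $w\in H^1_0(D)$. For $u\in W(D)$ we conclude that
\[
\Phi(u)=\int_D\big(\nabla w\cdot\nabla u+(V-k^2)wu\big)\,dy=0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{bilinear}]
Let $\xi\in X$ and $\zeta\cdot\zeta=\xi^2$. By Proposition \ref{offset}, Lemma \ref{runge} applies to $B(e_\zeta,\cdot)$, so this functional is zero. For any $v\in W(D)$ we may then apply Lemma \ref{runge} to $B(\cdot,v)$. Hence $B=0$.
\end{proof}

\subsection{Recovering the magnetic field and the electric potential}\label{sec:recover}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $D$ containing the supports of all the potentials. Let $Q_j$ and $T_j$ be the operators in \eqref{T} for $(A_j,q_j)$, and set
\[
B(u,v)=\langle(T_1-T_2)u,v\rangle,\qquad u,v\in W(D).
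\]
By \eqref{kernel}, \eqref{data} and Theorem \ref{bilinear} we have $B=0$. In particular $\Lambda_{A_1,q_1}=\Lambda_{A_2,q_2}$.

Let $u_1\in H^1(D)$ solve $(L_0+Q_1)u_1=0$. Then $u_0=(I+R_0Q_1)u_1$ belongs to $W(D)$, and $u_2=(I+R_0Q_2)^{-1}u_0$ solves $(L_0+Q_2)u_2=0$ in $D$. The difference $u_2-u_1$ is the restriction to $D$ of
\[
w=R_0(T_1-T_2)u_0 .
\]
For $\tilde y\in\Omega\setminus\ov D$ we have $w(\tilde y)=B(u_0,G(\tilde y,\cdot))=0$. Since $L_0w=0$ near $\p D$, unique continuation gives $w=0$ near $\p D$. Thus $u_1$ and $u_2$ have the same Cauchy data.

Exchanging the indices, we see that the two operators have the same sets of Cauchy data on $\p D$. Theorem \ref{KUthm}, applied with the electric potentials $V+q_j-k^2$, gives $\nabla\times A_1=\nabla\times A_2$ and $q_1=q_2$.
\end{proof}

\begin{rem}\label{general}
The equality of the Cauchy data used only three properties of $Q_j$. It is bounded from $H^1(D)$ to $H^{-1}(\R^3)$, its coefficients are supported in a compact subset of $D$, and $I+R_0Q_j$ is invertible.

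Consider for example the slab with $V=0$ and $k=0$, and the operators $-\nabla\cdot\gamma_j\nabla$. Here $\gamma_j$ is a smooth real symmetric positive definite matrix field, equal to $I$ outside a compact subset of $D$. Invertibility follows from the Lax--Milgram theorem. Constant offset data therefore determine the Dirichlet-to-Neumann map on $\p D$. By \cite{OAI}, this map determines a smooth metric on a compact connected manifold of dimension at least three, up to a diffeomorphism fixing the boundary. Applied to the metrics $(\det\gamma_j)\gamma_j^{-1}$, this shows that $\gamma_2$ is the push-forward of $\gamma_1$ by a diffeomorphism of $\ov D$ fixing $\p D$.
\end{rem}

\begin{rem}
Suppose that $V(\ell-z)=V(z)$ in case (S). Then the detector may instead be placed on the opposite face, at the horizontal offsets $\pm h$ from the source. Indeed, let $\iota(y)=(y',\ell-y_3)$ and choose $D$ with $\iota(D)=D$. The Poisson kernel of the opposite face is $P_x\circ\iota$, and we apply Theorem \ref{bilinear} to the form $B(u,v\circ\iota)$.
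\end{rem}

\subsection{The half space without layers}\label{sec:homog}

\begin{proof}[Proof of Proposition \ref{homog}]
Fix one of the pairs $(k,h)$, and let $r=|y|$ and $\tilde r=|y-(h,0)|$. The method of images gives
\[
P_0(y)=\frac{y_3(1-ikr)e^{ikr}}{2\pi r^3}.
\]
Since $r^2$ and $\tilde r^2$ are polynomials, induction shows that for $|\alpha|\le N$,
\[
\p^\alpha(P_0P_h)=e^{ik(r+\tilde r)}(r\tilde r)^{-2N-4}(f_0+f_1r+f_2\tilde r+f_3r\tilde r),
\]
where the $f_j$ are polynomials in $y$ of degree at most $C(N+1)$. Consider operators
\[
\mathcal D=\sum_{|\alpha|\le N}\sum_{n=0}^Nc_{\alpha n}\,y_3^n\,\p^\alpha,\qquad c_{\alpha n}\in\R .
\]
There are at least $N^4/6$ coefficients. To make $\mathcal D(P_0P_h)=0$ for all the given pairs, it suffices to impose $O(N^3)$ real linear conditions on them. For large $N$ there is therefore a solution $\mathcal D\ne0$.

The operator $\mathcal D$ commutes with horizontal translations, so it annihilates $P_xP_{x+h}$ for every $x$. Hence $q=\mathcal D^t\chi$ has the required property for every real test function $\chi$. Since the transpose $\mathcal D^t$ has polynomial coefficients, it is nonzero on every open set. Choosing functions $\chi$ with disjoint supports, we get infinitely many linearly independent $q$.
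\end{proof}

\section{Appendix}

\subsection{Hankel functions}

The following facts can be found in \cite{Wa}. For $\delta>0$ and $|s|\ge\delta$,
\begin{equation}\label{hankel}
\begin{aligned}
|H_0^{(1)}(s)|&\le C_\delta|e^{is}|, &&-\pi+\delta\le\arg s\le2\pi-\delta,\\
|H_0^{(2)}(s)|&\le C_\delta|e^{-is}|, &&-2\pi+\delta\le\arg s\le\pi-\delta .
\end{aligned}
\end{equation}
Moreover $H_0^{(1)}+H_0^{(2)}=2J_0$, and for $n\in\Z$,
\begin{equation}\label{monodromy}
\begin{aligned}
H_0^{(1)}(e^{2\pi in}s)&=H_0^{(1)}(s)-4nJ_0(s),\\
H_0^{(2)}(e^{2\pi in}s)&=H_0^{(2)}(s)+4nJ_0(s).
\end{aligned}
\end{equation}

\subsection{Exponential sums in a wide sector}

Let $f\not\equiv0$ be holomorphic and of exponential type in a wide sector. Its Phragm\'en--Lindel\"of indicator is
\[
I_f(\vartheta)=\limsup_{t\to+\infty}t^{-1}\log|f(te^{i\vartheta})|,\qquad \vartheta_-<\vartheta<\vartheta_+ .
\]
Since the opening exceeds $\pi$, the indicator is finite. It is continuous and satisfies $I_f''+I_f\ge0$ in the sense of distributions. Also $I_f(\vartheta)+I_f(\vartheta+\pi)\ge0$ whenever both terms are defined. See \cite[Chapter 5]{Bo} and \cite[Chapter I]{Le}.

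\begin{lem}\label{separation}
Let $\omega$ range over a finite subset of $\C$, and let the functions $f_\omega$ be holomorphic and polynomially bounded in a common wide sector. If
\[
f(r):=\sum_\omega e^{i\omega r}f_\omega(r)=O(e^{-Mr}),\qquad r\to+\infty,
\]
then $f_\omega=0$ whenever $\Im\omega<M$.
\end{lem}

\begin{proof}
Discard the terms with $f_\omega=0$, and assume that some remain. For each of these, $I=I_{f_\omega}$ is nonpositive. Since $I(\vartheta)+I(\vartheta+\pi)\ge0$, it vanishes on $(\vartheta_-,\vartheta_+-\pi)$. For any other $\vartheta$ choose $\vartheta_0$ in this interval with $0<\vartheta-\vartheta_0<\pi$. With the nonnegative measure $\mu=I''+I$ we get
\[
I(\vartheta)=\int_{\vartheta_0}^\vartheta\sin(\vartheta-t)\,d\mu(t)\ge0 .
\]
Thus $I=0$, and the indicator of $e^{i\omega r}f_\omega$ is $\Re(i\omega e^{i\vartheta})$.

For all but finitely many $\vartheta$ these numbers are distinct. Hence $f\not\equiv0$, and for such $\vartheta$,
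\[
I_f(\vartheta)=\max_\omega\Re(i\omega e^{i\vartheta}).
\]
By continuity this also holds at $\vartheta=0$. Therefore $\max_\omega(-\Im\omega)=I_f(0)\le-M$.
\end{proof}

\subsection{Carleman's inequality}

Let $f\not\equiv0$ be entire of exponential type, with $f(is)=O(e^{b'|s|})$ for real $s$. Carleman's formula for the right half plane \cite[Chapter 1]{Bo} gives
\begin{equation}\label{carleman}
\sum\Big(\frac1{|\kappa|}-\frac{|\kappa|}{r^2}\Big)\cos\arg\kappa\le\frac{b'}\pi\log r+O(1),\qquad r\to\infty .
\end{equation}
The sum runs over the zeros of $f$ with $\Re\kappa>0$ and $1<|\kappa|<r$. All its terms are nonnegative.

\subsection{Uniqueness from full Cauchy data}

\begin{thm}[{\cite[Theorem 1.1]{KU}}]\label{KUthm}
Let $D\subset\R^n$, $n\ge3$, be a bounded open set, and let $A_j\in L^\infty(D,\C^n)$ and $q_j\in L^\infty(D,\C)$, $j=1,2$. Suppose that the $H^1(D)$ solutions of the two equations
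\[
\big((-i\nabla+A_j)^2+q_j\big)u=0
\]
have the same set of Cauchy data $(u,\p_\nu u+i(A_j\cdot\nu)u)|_{\p D}$, where $\nu$ is the outer normal and the data are understood weakly. Then $dA_1=dA_2$ and $q_1=q_2$ in $D$.
\end{thm}

\end{document}
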